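\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discretization of $L^p$-norms by greedy interpolation]
{Marcinkiewicz-type discretization of $L^p$-norms by greedy interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of E.~Kosov's theorem on sampling
discretization of $L^p$-norms on subspaces with a Nikolskii-type inequality.
One argument covers all $p\in(1,\infty)$ and shows that $O(N\log N)$ random
points suffice in dimension $N$, the optimal order recently found by Dai,
Kosov, and Murasko. The tools are Clarkson's inequality, the scalar Chernoff
bound, and the volume estimate for nets. No chaining, symmetrization, entropy
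duality, or matrix concentration is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Borel probability measure $\mu$ on a compact set $\Omega$ and an
$N$-dimensional space $L\subset C(\Omega)$ of real functions. We write
$\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\|\cdot\|_\infty$ for the uniform
norm. Given $\varepsilon\in(0,1)$, the Marcinkiewicz-type discretization problem
asks for points $X_1,\ldots,X_m\in\Omega$, as few as possible, with
\begin{equation}\label{MZ}
(1-\varepsilon)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(X_j)|^p
\le(1+\varepsilon)\|f\|_p^p\quad\forall f\in L.
\end{equation}
See \cite{KKLT} for its history. Everywhere below $p\in(1,\infty)$ and
$q:=\max\{p,2\}$. Our assumption on $L$ is the Nikolskii-type inequality
\begin{equation}\label{Nik}
\|f\|_\infty^q\le K\|f\|_q^q\quad\forall f\in L.
\end{equation}
The main theorem of \cite{Kos} is the following.

\medskip\noindent
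{\bf Theorem A} (Kosov). {\it Suppose that $N\ge2$ and that \eqref{Nik} holds
with $K=M^qN$, $M\ge1$. Then \eqref{MZ} can be achieved for each integer
$m\ge C(M,p,\varepsilon)N[\log N]^q$.}
\medskip

The original proof rests on generic chaining, on van Handel's contraction
principle, and on entropy estimates of Talagrand. The logarithmic factor was
lowered in \cite{DT}, \cite{DKT}, and \cite{DKM1}. The order $N\log N$, which is
optimal for independent random points, has now been reached by two different
methods. For $p>2$, Dai, Kosov, and Murasko \cite{DKM2} combine the chaining
bounds of \cite{Kos} with entropy duality and a theorem of Cobos. For $p\le2$,
Dai and Kosov \cite{DK1} lift the problem to spaces of homogeneous polynomials
and apply the Lieb--Tropp matrix inequality together with a trace estimate.
For $p\le2$, suitably chosen points need no logarithm at all \cite{DK2}.

We prove the following statement from scratch, for all $p$ at once.

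\medskip\noindent
{\bf Theorem B.} {\it For each $p\in(1,\infty)$ there is a number $C(p)$ with the
following property. If $L$ satisfies \eqref{Nik} with some $K\ge N$, if
$\varepsilon\in(0,1)$, and if
\begin{equation}\label{size}
m\ge C(p)\,\varepsilon^{-p-2}K\log(2K/\varepsilon),
\end{equation}
then independent points $X_1,\ldots,X_m$ with distribution $\mu$ satisfy
\eqref{MZ} with probability at least $1-4/m>0$.}
\medskip

Taking $K=M^qN$ gives Theorem A, with $\log N$ in place of $[\log N]^q$.
What is new here is the proof. The theorems of \cite{DKM2} and \cite{DK1}
have a better dependence on $\varepsilon$ and a smaller failure probability than
Theorem B, and \cite{DK1} also covers $p\le1$.

The idea is as follows. On a finite set, we approximate $f$ by the function of
least $L^q$-norm that agrees with $f$, up to rounding, at $k$ points, and we add
the point of largest error. The $k$-th approximant has a description of length
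$O(k\log m)$, so a random sample measures its level sets correctly, up to a small
relative error and an additive error $O(k\log m/m)$. Integration over the levels
then requires just one estimate, $\sum_kd_k^p\le c(p)K\|f\|_p^p$, for the
successive uniform errors $d_k$.

The closest earlier argument is that of Burstein, Iosevich, and Krause for
Bourgain's $\Lambda(p)$ theorem \cite{BIK1} and for restricted isometries
\cite{BIK2}. The scheme in which a single potential pays for the greedy steps at
all scales, followed by a union bound over the level sets of all possible
approximants, appears there. Level sets of approximants were used earlier in
\cite{BLM} and \cite{HR}, and describing a function by the points at which an
algorithm errs is the idea of sample compression \cite{LW}. A connection between
greedy algorithms and the relevant entropy bounds is pointed out in
\cite[Remark 4.3]{Kos}. A preliminary passage to a finite set is used in
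\cite{DKT}, and we carry it out by the classical net argument (cf.\ \cite{Sch}).
Our contribution is Lemma \ref{L-greedy}, and in particular its case $p<2$, where
an $L^2$ algorithm is controlled by the $L^p$-norm with no logarithmic loss.

Section 2 contains the Chernoff bound and the greedy lemma. Section 3 treats
finite sets, and Section 4 deduces Theorem B. Logarithms are natural, and $c(p)$,
$C(p)$, $C_1(p),\ldots$ are positive numbers determined by $p$.

\section{Greedy interpolation and auxiliary lemmas}

Since $\|f\|_q^q\le\|f\|_\infty^{q-p}\|f\|_p^p$, assumption \eqref{Nik} implies
\begin{equation}\label{Nikp}
\|f\|_\infty^p\le K\|f\|_p^p\quad\forall f\in L.
\end{equation}
As $q\ge2$, for real $a,b$ we have
$|\frac{a+b}2|^q+|\frac{a-b}2|^q\le(\frac{a^2+b^2}2)^{q/2}\le\frac{|a|^q+|b|^q}2$.
Integration gives Clarkson's inequality
\begin{equation}\label{Cl}
\Bigl\|\frac{g+h}2\Bigr\|_q^q+\Bigl\|\frac{g-h}2\Bigr\|_q^q
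\le\frac{\|g\|_q^q+\|h\|_q^q}2.
\end{equation}
We use the Chernoff bound in the following form.

\begin{lemma}\label{L-Ch}
Let $\xi_1,\ldots,\xi_n$ be independent random variables with values in $[0,1]$
and common mean $a$. For $\delta\in(0,1]$ and $s>0$,
$$
P\Bigl(\Bigl|\frac1n\sum_{j=1}^n\xi_j-a\Bigr|>\delta a+\frac{s}{\delta n}\Bigr)
\le2e^{-s}.
$$
\end{lemma}

\begin{proof}
For $|\lambda|\le1$, convexity gives
$\mathbb Ee^{\lambda\xi_j}\le1+a(e^\lambda-1)\le e^{a\lambda+a\lambda^2}$. Hence
$\mathbb E\exp\bigl(\lambda\sum_j(\xi_j-a)-na\lambda^2\bigr)\le1$.
Apply Markov's inequality with $\lambda=\pm\delta$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{L-greedy}
Let $m\ge2$ be an integer, let $\mu$ be the uniform probability measure on a set
$\Omega$ of $m^3$ points, and let $L$ satisfy \eqref{Nik} with $1\le K\le m$.
There are sets $G_0=\{0\},G_1,G_2,\ldots\subset L$ with $|G_k|\le m^{7k}$ such
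that the following holds. For each $f\in L$ with $\|f\|_p=1$ there are an integer
$\ell\ge0$ and functions $g_k\in G_k$, $0\le k\le\ell$, whose errors
$d_k:=\|f-g_k\|_\infty$ satisfy
\begin{equation}\label{budget}
d_\ell\le\frac2m,\qquad\sum_{k<\ell}d_k^p\le c(p)K.
\end{equation}
Here $c(p)=4^p$ for $p\ge2$ and $c(p)=32/(p-1)$ for $p<2$.
\end{lemma}

\begin{proof}
A \emph{constraint} is a condition on $g\in L$ of the form
$$
|g(x)-z|\le\frac1{2m},\quad\text{where } x\in\Omega,\ z\in m^{-1}\mathbb Z,\
|z|\le m.
$$
There are at most $m^3(2m^2+1)\le m^7$ constraints. A consistent list of $k$
constraints defines a nonempty closed convex subset of $L$, which has a unique
element of least $L^q$-norm. Let $G_k$ be the set of all elements obtained in this
way from lists of length $k$.

Now let $\|f\|_p=1$, so that $\|f\|_\infty\le m$ by \eqref{Nikp}. Start with the
empty list and $g_0=0$. If $d_k\le2/m$, stop and put $\ell=k$. Otherwise pick a
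point $x$ with $|f(x)-g_k(x)|=d_k$, append a constraint at $x$ that $f$ satisfies,
and let $g_{k+1}$ be the element of least norm for the extended list.

Both $f$ and $g_{k+1}$ satisfy the new constraint, so
$|g_{k+1}(x)-g_k(x)|\ge d_k-1/m\ge d_k/2$. The midpoint of $g_k$ and $g_{k+1}$
satisfies the first $k$ constraints, so its norm is at least $\|g_k\|_q$.
Therefore \eqref{Nik} and \eqref{Cl} yield
$$
d_k^q\le4^qK\Bigl\|\frac{g_{k+1}-g_k}2\Bigr\|_q^q
\le4^qK\bigl(\|g_{k+1}\|_q^q-\|g_k\|_q^q\bigr).
$$
Since $f$ satisfies the whole list, $\|g_k\|_q\le\|f\|_q$ for all $k$. Thus the
process stops, and
\begin{equation}\label{tail}
\sum_{i\le k<\ell}d_k^q\le4^qK\bigl(\|f\|_q^q-\|g_i\|_q^q\bigr),
\qquad0\le i\le\ell.
\end{equation}
For $p\ge2$ we have $q=p$, and the case $i=0$ is \eqref{budget}.

Let $p<2$, so that $q=2$. We claim that for every $t>0$
\begin{equation}\label{small}
\sum_{k<\ell:\ d_k\le t}d_k^2\le16K\int_\Omega\min\{f^2,2t|f|\}\,d\mu.
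\end{equation}
If the sum is not empty, let $i$ be its first index. Then $\|f-g_i\|_\infty\le t$,
whence $f^2-g_i^2=2f(f-g_i)-(f-g_i)^2\le2t|f|$. Also $f^2-g_i^2\le f^2$, so
\eqref{small} follows from \eqref{tail}.

Multiply \eqref{small} by $t^{p-3}$ and integrate over $t>0$. For $d,u>0$,
$$
\int_d^\infty d^2\,t^{p-3}\,dt=\frac{d^p}{2-p},\qquad
\int_0^\infty\min\{u^2,2tu\}\,t^{p-3}\,dt=\frac{2^{2-p}u^p}{(p-1)(2-p)}.
$$
As $\|f\|_p=1$, we arrive at $\sum_{k<\ell}d_k^p\le32K/(p-1)$.
\end{proof}

\section{Discretization on a finite set}

\begin{theorem}\label{T-fin}
Let $m\ge3$, let $\mu$ be the uniform probability measure on a set $\Omega$ of
$m^3$ points, and let $L$ satisfy \eqref{Nik} with $K\ge1$. If
$\varepsilon\in(0,1)$ and $m\ge C_1(p)\varepsilon^{-p-2}K\log m$, then
independent points $X_1,\ldots,X_m$ with distribution $\mu$ satisfy \eqref{MZ}
with probability at least $1-1/m$.
\end{theorem}

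\begin{proof}
Put $\delta:=c_1(p)\varepsilon$, where $c_1(p)\le1/2$ is chosen at the end. We
then take $C_1(p)$ so large that
\begin{equation}\label{par}
K\le m,\qquad t_0:=\frac2{\delta m}\le\delta,\qquad
\frac{13c(p)K\log m}{\delta^{p+1}m}\le\delta.
\end{equation}
Let $\nu$ be the empirical measure of the sample, and let $G_k$ and $c(p)$ be as
in Lemma~\ref{L-greedy}.

Denote by $\mathcal A_k$ the family of all sets $\{|g|>t\}$ with $g\in G_k$ and
$t>0$. The level sets of one function are nested, so
$|\mathcal A_k|\le(m^3+1)m^{7k}\le m^{11k}$ for $k\ge1$, while
$\mathcal A_0=\{\varnothing\}$. Apply Lemma \ref{L-Ch} with $s=13k\log m$ to the
indicator of each set in $\mathcal A_k$, $k\ge1$. Outside an event of probability
at most $2\sum_{k\ge1}m^{-2k}\le1/m$, we get
\begin{equation}\label{sets}
|\nu(A)-\mu(A)|\le\delta\mu(A)+\frac{13k\log m}{\delta m}
\qquad\forall k\ge0,\ \forall A\in\mathcal A_k.
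\end{equation}
It remains to derive \eqref{MZ} from \eqref{sets}.

Let $f\in L$, $\|f\|_p=1$, and take $g_k,d_k,\ell$ from Lemma \ref{L-greedy}.
For $t\ge t_0$ let $k(t)$ be the first index with $d_{k(t)}\le\delta t$. It exists
because $d_\ell\le\delta t_0$. Each $k<k(t)$ has $d_k>\delta t$, so
\begin{equation}\label{cost}
\int_{t_0}^\infty k(t)\,pt^{p-1}\,dt
\le\sum_{k<\ell}\int_0^{d_k/\delta}pt^{p-1}\,dt\le\frac{c(p)K}{\delta^p}.
\end{equation}
The set $A_t:=\{|g_{k(t)}|>t\}$ belongs to $\mathcal A_{k(t)}$, and
$$
\{|f|>(1+\delta)t\}\subset A_t\subset\{|f|>(1-\delta)t\}.
$$
For $\sigma\in\{\mu,\nu\}$ put
$I_\sigma:=\int_{t_0}^\infty\sigma(A_t)\,pt^{p-1}\,dt$.
The inclusions, the identity
$\int|f|^p\,d\sigma=\int_0^\infty\sigma(|f|>t)\,pt^{p-1}\,dt$, and the bound
$t_0^p\le\delta$ give
\begin{equation}\label{cake}
(1-\delta)^pI_\sigma\le\int_\Omega|f|^p\,d\sigma\le(1+\delta)^p(I_\sigma+\delta).
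\end{equation}
Integrating \eqref{sets} for $A=A_t$ and using \eqref{cost} and \eqref{par}, we
obtain
$$
|I_\nu-I_\mu|\le\delta I_\mu+\delta.
$$
By \eqref{cake} with $\sigma=\mu$, we have $I_\mu=1+O(\delta)$. Hence
$I_\nu=1+O(\delta)$, and \eqref{cake} with $\sigma=\nu$ gives
$\int|f|^p\,d\nu=1+O(\delta)$. The implied constants depend only on $p$, so the
error is at most $\varepsilon$ once $c_1(p)$ is small enough. By homogeneity this
is \eqref{MZ}.
\end{proof}

\section{Discretization on a compact set}

We return to an arbitrary $(\Omega,\mu)$. A crude estimate is enough to replace it
by a set of $m^3$ points.

\begin{lemma}\label{L-net}
Let $L$ satisfy \eqref{Nik}, let $m\ge\max\{3,5N\log m\}$, and let
$Y_1,\ldots,Y_n$, $n=m^3$, be independent points with distribution $\mu$.
With probability at least $1-1/m$,
\begin{equation}\label{crude}
\Bigl|\frac1n\sum_{i=1}^n|f(Y_i)|^r-\|f\|_r^r\Bigr|
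\le\frac{(2q+2)K}m\|f\|_r^r\qquad\forall f\in L,\ \forall r\in\{p,q\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal $1/m$-separated subset of the unit ball of $(L,\|\cdot\|_\infty)$.
It is a $1/m$-net of the ball and, by comparison of volumes, has at most
$(2m+1)^N\le m^{2N}$ elements. For each $g$ in the net and each $r\in\{p,q\}$,
apply Lemma \ref{L-Ch} to $\xi_i=|g(Y_i)|^r$ with $\delta=1/m$ and $s=m$.
Outside an event of probability at most $4m^{2N}e^{-m}\le1/m$, the left-hand side
of \eqref{crude} is at most $2/m$ on the net. The function $|u|^r$ is
$q$-Lipschitz on $[-1,1]$, so for every $f\in L$ the left-hand side is at most
$(2q+2)\|f\|_\infty^r/m$. Now use \eqref{Nik} and \eqref{Nikp}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The function $u/\log u$ increases for $u\ge e$. Hence, if $C(p)$ is large,
\eqref{size} implies that $m\ge5$ and $m\ge C_2(p)\varepsilon^{-p-2}K\log m$, with
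$C_2(p)$ as large as we wish. In particular, Lemma \ref{L-net} applies, and
$(2q+2)K/m\le\varepsilon/3$.

Draw $Y_1,\ldots,Y_n$ as in that lemma. Independently of them, draw independent
uniform indices $i_1,\ldots,i_m\in\{1,\ldots,n\}$, and put $X_j:=Y_{i_j}$.
Suppose that \eqref{crude} holds. By its case $r=q$, the space of functions
$i\mapsto f(Y_i)$, $f\in L$, on $\{1,\ldots,n\}$ satisfies \eqref{Nik} with
constant $2K$ for the uniform measure. We apply Theorem \ref{T-fin} to this space
with accuracy $\varepsilon/3$ and combine it with the case $r=p$ of
\eqref{crude}. Since $(1+\varepsilon/3)^2\le1+\varepsilon$ and
$(1-\varepsilon/3)^2\ge1-\varepsilon$, the points $X_j$ violate \eqref{MZ} with
total probability at most $2/m$. This already proves Theorem A.

Finally, the indices $i_1,\ldots,i_m$ are distinct with probability at least
$1-m^2/n\ge1/2$. Conditioned on this event, $X_1,\ldots,X_m$ are independent with
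distribution $\mu$. So an independent sample violates \eqref{MZ} with probability
at most $4/m$.
\end{proof}

\begin{remark}
Theorem B also gives the high-probability discretization statements in
\cite[Corollaries 4.5, 4.8, and 4.11]{Kos}, since enlarging the constant makes
$4/m$ smaller than any prescribed number. For the first of them, where $p\ge2$ and
$\|f\|_\infty\le MN^{1/2}\|f\|_2$, take $K=M^pN^{p/2}$.
\end{remark}

\begin{remark}
The proof works for complex functions. In Lemma \ref{L-greedy}, let $z$ range over
the points of $(2m)^{-1}(\mathbb Z+i\mathbb Z)$ in the square $[-m,m]^2$, and use
$|f|^2-|g_i|^2\le2|f||f-g_i|$. In Lemma \ref{L-net}, replace $N$ by $2N$.
Only the numerical constants change.
\end{remark}

\end{document}
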